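\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
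\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\uRep}{\underline{Rep}}
\DeclareMathOperator{\uPerm}{\underline{Perm}}

\title{Existence and abundance of measures on Fra\"iss\'e classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the space of Harman--Snowden measures on a Fra\"iss\'e class in a finite signature can be infinite dimensional. This happens for oriented graphs, for all but countably many of their Fra\"iss\'e subclasses, and for every non-trivial free amalgamation class of $r$-uniform hypergraphs with $r \ge 3$. We also show that every strong amalgamation class in a finite binary signature has a measure, and that this fails in arity three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS} attach a rigid tensor category to each measure on a Fra\"iss\'e class. Two basic questions about this construction are which classes have a measure, and how large the space of measures can be. Most of what is known comes from solving the defining equations one class at a time, as Snowden recently did for partial orders \cite{Sno1}. We prove a general theorem on each question. Measures turn out to be far more plentiful than the computed examples suggest.

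\subsection{Background}

A \defn{measure} on a Fra\"iss\'e class $\fF$ assigns a scalar to each embedding in $\fF$, in a way that is multiplicative in compositions and additive over amalgamations (\S \ref{ss:meas}). There is a ring $\Theta(\fF)$ whose homomorphisms to $k$ are the $k$-valued measures. Its spectrum is the \defn{space of measures}.

This space is a line for sets, four points for total orders \cite{HS}, two lines for trees \cite{HNS}, and empty for planar boron trees \cite{Nek}. It is finite for distal classes with bounded automorphism groups \cite{NS}. For partial orders it has dimension two, and this was the first primitive example of dimension greater than one \cite{Sno1}. That example is suggestive: the linear equations leave infinitely many free parameters, and the quadratic equations remove all but finitely many. One might expect the same for any class in a finite signature.

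\subsection{Main results}

This expectation already fails for the class $\fO$ of finite oriented graphs, i.e., directed graphs with no loops or 2-cycles. Two vertices are \defn{twins} if they have the same in-neighbors and out-neighbors, and a \defn{source} is a vertex with no in-neighbor. Let $\cH_0$ be the set of isomorphism classes of non-empty oriented graphs with no source and no pair of distinct twins. Write $H^+$ for $H$ together with a new vertex that has an arc to every vertex of $H$.

\begin{maintheorem} \label{thmA}
Let $k$ be a commutative ring.
\begin{enumerate}[(a)]
\item For every function $t \colon \cH_0 \to k$, there is a measure $\nu_t$ on $\fO$ such that $\nu_t(H \to H^+)=t(H)$ for all $H \in \cH_0$.
\item Let $\fF$ be a free amalgamation class of oriented graphs containing the transitive triangle, or a free amalgamation class of $r$-uniform hypergraphs, with $r \ge 3$, containing an edge. Then the polynomial ring $\bZ[t_1,t_2,\ldots]$ is a retract of $\Theta(\fF)$. In particular, the space of measures on $\fF$ is infinite dimensional.
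\end{enumerate}
\end{maintheorem}

The measures are given by an explicit formula (Proposition~\ref{prop:formula}). Almost every oriented graph belongs to $\cH_0$, so almost every oriented graph contributes a free parameter. The class $\fO$ is primitive and has a single binary relation.

Partial orders form one of the continuum many Fra\"iss\'e subclasses of $\fO$ \cite{Hen}. The finiteness found in \cite{Sno1} is thus an exception.

\begin{maincorollary}
For all but countably many Fra\"iss\'e classes of oriented graphs, the space of measures is infinite dimensional.
\end{maincorollary}

\begin{proof}
By Cherlin's classification \cite{Che}, all but countably many of these classes have free amalgamation. Such a class is determined by the tournaments it contains. Every tournament on four vertices contains a transitive triangle, so only finitely many of them omit it.
\end{proof}

Our second theorem concerns existence. Measures were known to exist for smoothly approximable classes \cite{HS}, and for classes coming from regular categories \cite{Kno,Sno2}. For binary classes no such extra structure is needed. Recall that $\fF$ has \defn{strong amalgamation} if amalgamations can always be chosen without identifying points outside the base.

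\begin{maintheorem} \label{thmC}
Every strong amalgamation class in a finite signature of arity at most two has a $\bZ$-valued measure. There is a strong amalgamation class in a finite signature of arity three with no measure in any non-zero ring.
\end{maintheorem}

\subsection{Other results}

We obtain three further results.

\textit{(a) Upper bounds.} If $\fF$ is NIP and has finite signature then $\Theta(\fF)$ is finitely generated, and if $\fF$ carries a total order then the space of measures has dimension at most zero (\S \ref{s:upper}). Theorem~\ref{thmA} therefore requires both the independence property and the absence of an order.

\textit{(b) Subgroups.} One cannot always obtain a measure by adding structure: there is an oligomorphic group none of whose oligomorphic subgroups has a measure (Theorem~\ref{thm:nosub}).

\textit{(c) Tensor categories.} For the category $\uPerm(\fF,\nu)$ to embed in a pre-Tannakian category, its nilpotent endomorphisms must have trace zero. Snowden \cite[\S 8.2]{Sno1} raises the possibility that this suffices; see also \cite[\S 1.1]{CS}. Among the measures $\nu_t$ is an infinite dimensional family for which the trace condition holds, even after fixing any finite set of vertices, and yet no embedding exists (Theorem~\ref{thm:tensor}).

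\subsection{Relation to previous work}

The use of twins comes from \cite{Sno1}, where the negative of the twin count is one of the measures on posets. The measures in Theorem~\ref{thmC} generalize both this and the second Delannoy measure on total orders \cite{HS,CS}. The new point in Theorem~\ref{thmA} is that the twin measure can be perturbed in infinitely many directions whose quadratic interactions all vanish.

We do not classify all measures on $\fO$, and we do not decide which measures in Theorem~\ref{thmC} lead to pre-Tannakian categories. Theorem~\ref{thmA} says nothing about undirected graphs; measures for the Henson graphs are the subject of \cite{MCG}.

\subsection{Notation}

\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[$k$] The coefficient ring
\item[$\Omega$, $G$] The Fra\"iss\'e limit and its automorphism group
\item[$G(A)$] The pointwise stabilizer of a finite set $A \subset \Omega$
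\item[$P^x$] The structure $P \setminus \{x\}$
\item[$\delta_a$] The indicator function of $a \in \Omega$
\item[$\st_A(z)$] The star of $z$ over $A$ (\S \ref{ss:stars})
\item[$\tau(P,x)$] The number of twins of $x$ in $P^x$
\end{description}

\section{Measures and integrals} \label{s:meas}

In \S \ref{s:meas}, we recall the definition of measure and restate it in the form that we will use.

\subsection{Measures} \label{ss:meas}

Fix a Fra\"iss\'e class $\fF$ of finite relational structures, with finitely many isomorphism classes of each cardinality. A measure $\nu$ is determined by its values $\nu(P,x)=\nu(P^x \to P)$ on one-point extensions. By \cite[Proposition~2.7]{HNS} (see also \cite[\S 2.3]{Sno1}), a rule $(P,x) \mapsto \nu(P,x)$ comes from a measure exactly when the following conditions hold.
\begin{enumerate}[(a)]
\item It is invariant under isomorphism.
\item For distinct $x,y \in P$, we have $\nu(P,x)\nu(P^x,y)=\nu(P,y)\nu(P^y,x)$.
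\item Let $A \cup \{x\}$ and $A \cup \{y\}$ be one-point extensions of $A$, and let $Q_1, \ldots, Q_n$ be the structures in $\fF$ on $A \sqcup \{x,y\}$ extending both. Then
\[ \nu(A \cup \{x\},x)=\epsilon+\sum_i \nu(Q_i,x), \]
where $\epsilon$ is 1 if the two extensions are isomorphic over $A$, and 0 otherwise.
\end{enumerate}
The reader may take this as the definition. The next lemma is immediate from it.

\begin{lemma} \label{lem:restrict}
Let $\nu$ be a measure on $\fF$ and let $\fF'$ be a Fra\"iss\'e subclass. Suppose that $P^x \in \fF'$ and $\nu(P,x) \ne 0$ together imply $P \in \fF'$. Then $\nu$ restricts to a measure on $\fF'$.
\end{lemma}

\subsection{Integrals}

Let $A \subset \Omega$ be finite. A function $\Omega^n \to k$ is \defn{$A$-definable} if it is $G(A)$-invariant, and \defn{definable} if it is $A$-definable for some $A$. An \defn{integral} is a $G$-invariant linear functional $I$ on the definable functions on $\Omega$ such that $I(\delta_a)=1$ for all $a$. We write $I(S)$ for the integral of the indicator function of a set $S$.

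If $\phi(x,y)$ is $A$-definable then so is the function $I_x \phi(x,y)$ of $y$, and so iterated integrals make sense. We say that $I$ is \defn{Fubini} if
\begin{equation} \label{eq:fubini}
I_y I_x \phi(x,y) = I_x I_y \phi(x,y)
\end{equation}
for all definable $\phi$. For any integral, \eqref{eq:fubini} holds when $\phi$ is a product $\phi_1(x)\phi_2(y)$. It also holds when $\phi$ is supported on the union of the diagonal, $A \times \Omega$, and $\Omega \times A$ for some finite $A$; we call such functions \defn{degenerate}. The following is a version of the theory of integration in \cite{HS}.

\begin{proposition} \label{prop:integral}
Measures on $\fF$ correspond bijectively to Fubini integrals.
\end{proposition}

\begin{proof}
By homogeneity, the $G(A)$-orbits $O$ on $\Omega \setminus A$ correspond to the one-point extensions $(P,x)$ of $A$. The bijection is given by $\nu(P,x)=I(O)$. Condition (a) expresses $G$-invariance. Condition (c) says that the functionals on $A$-definable and $(A \cup \{y\})$-definable functions are compatible. Thus rules satisfying (a) and (c) are the same as integrals. A non-degenerate $G(A)$-orbit on $\Omega^2$ corresponds to a two-point extension $P$ of $A$, and for its indicator function \eqref{eq:fubini} is condition (b).
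\end{proof}

\section{Oriented graphs and hypergraphs} \label{s:free}

In \S \ref{s:free}, we prove Theorem~\ref{thmA}. Throughout, $\Omega$ is the limit of either $\fO$ or the class $\fH_r$ of all finite $r$-uniform hypergraphs. An \defn{edge} is an arc or a hyperedge, as appropriate. Its vertices are always distinct.

\subsection{Twins} \label{ss:twins}

Vertices $b,b'$ of a structure $B$ are \defn{twins} if they are equal, or if no edge contains both and their transposition is an automorphism. This is an equivalence relation, and $B$ is \defn{twin-free} if it is trivial.

A surjection $\pi \colon B \to H$ is a \defn{blow-up} if a tuple in $B$ is an edge exactly when its image is an edge. Any transversal to the fibers of $\pi$ then maps isomorphically to $H$. If $H$ is twin-free, the fibers of $\pi$ are the twin classes of $B$, and so $B$ determines $(H,\pi)$ up to isomorphism.

\subsection{Stars} \label{ss:stars}

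Let $\ast$ be a new symbol. A \defn{star} on a structure $X$ is a finite set $m$ of potential edges on $X \sqcup \{\ast\}$, each containing $\ast$. Its \defn{base} $B(m)$ is the substructure of $X$ on the other vertices that occur. A \defn{homomorphism} of stars $m \to n$ is a function $B(m) \to B(n)$ that carries each member of $m$ to a member of $n$, with $\ast$ fixed. It need not respect edges within the base.

Let $A \subset \Omega$ be finite and let $z \in \Omega$, possibly in $A$. We write $\st_A(z)$ for the star obtained from the edges of $A \cup \{z\}$ through $z$ by replacing $z$ with $\ast$. For a star $m$ on $\Omega$, we let $[m](z)$ be 1 if substituting $z$ for $\ast$ turns each member of $m$ into an edge of $\Omega$, and 0 otherwise. Thus $[m][m']=[m \cup m']$, and if $B(m) \subset A$ then
\begin{equation} \label{eq:star}
[m](z)=1 \iff m \subset \st_A(z).
\end{equation}
We call $m$ \defn{consistent} if $[m] \ne 0$. The only inconsistent stars are those containing a pair of opposite arcs.

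The map $\st_A$ identifies the $G(A)$-orbits on $\Omega \setminus A$ with the consistent stars whose base lies in $A$. By \eqref{eq:star} and triangularity, we obtain:

\begin{lemma} \label{lem:basis}
The functions $\delta_a$ with $a \in A$, and $[m]$ with $m$ consistent and $B(m) \subset A$, form a basis of the $A$-definable functions on $\Omega$.
\end{lemma}

\subsection{The main construction} \label{ss:constr}

A \defn{pattern} is a pair $(H,n)$, where $H$ is a non-empty twin-free finite structure and $n$ is a star with base $H$ and no pair of opposite arcs. A star $m$ has \defn{shape} $(H,n)$ if there is a blow-up $B(m) \to H$ that maps $m$ onto $n$. A star has at most one shape up to isomorphism. It has none if it is inconsistent, or if one of its members contains two distinct twins of $B(m)$.

\begin{definition}
A set $\cH$ of pairwise non-isomorphic patterns is \defn{admissible} if for all $(H,n)$ and $(H',n')$ in $\cH$, possibly equal, and all $y \in H$, there is no homomorphism $\st_H(y) \to n'$.
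\end{definition}

Fix an admissible set $\cH$ and a function $t \colon \cH \to k$. For a star $m$ on $\Omega$, put
\[ f(m) = \begin{cases} t(H,n) & \text{if $m$ has shape $(H,n) \in \cH$} \\ 0 & \text{if $m$ has no shape in $\cH$.} \end{cases} \]
By Lemma~\ref{lem:basis}, there is a unique integral $I$ with $I([m])=f(m)$ for all stars $m$. The following is the main result of \S \ref{s:free}.

\begin{theorem} \label{thm:fubini}
The integral $I$ is Fubini, and so defines a measure $\nu_t$.
\end{theorem}

We begin with a reduction. Let $\phi$ be an $A$-definable function on $\Omega^2$. If $x$ and $y$ are distinct and lie outside $A$, the $G(A)$-orbit of $(x,y)$ is determined by which edges on $A \cup \{x,y\}$ are present. Modulo degenerate functions, $\phi$ is therefore a polynomial in the indicator functions of these edges. It thus suffices to prove \eqref{eq:fubini} for a monomial
\begin{equation} \label{eq:monomial}
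\phi(x,y)=[m_1](x) \cdot [m_2](y) \cdot [e](x,y).
\end{equation}
Here $m_1$ and $m_2$ are stars, $e$ is a set of potential edges containing both of the variables $x$ and $y$, and $[e](x,y)$ indicates that all members of $e$ are edges. If $e$ is empty then $\phi$ is a product and there is nothing to prove. Assume $e$ is non-empty. We will show that both sides of \eqref{eq:fubini} vanish.

Let $E \subset \Omega$ be the set of vertices other than $x$ and $y$ that occur in $e$, and put $B=B(m_1) \cup E$. For $z \notin E$, let $m(z)$ be the union of $m_1$ and the star obtained from $e$ by substituting $\ast$ for $x$ and $z$ for $y$. Its base is $B \cup \{z\}$. Put
\[ \psi(z) = I_x \big( [m_1](x) \cdot [e](x,z) \big) = \begin{cases} f(m(z)) & \text{if $z \notin E$} \\ 0 & \text{if $z \in E$.} \end{cases} \]
This function is $B$-definable, and so has a unique expansion
\[ \psi = \sum_s c_s [s] + \sum_{b \in B} d_b \delta_b, \]
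where $s$ runs over the consistent stars with base in $B$.

\begin{lemma} \label{lem:nodelta}
We have $d_b=0$ for all $b \in B$.
\end{lemma}

\begin{proof}
Choose $b' \notin B$ that is a twin of $b$ in $B \cup \{b'\}$. If $s$ has base in $B$ then $[s](b)=[s](b')$. Indeed, if $b \in B(s)$ then both sides vanish, since no edge contains $b$ twice or contains both $b$ and $b'$; otherwise, the equality follows by transposing $b$ and $b'$. Hence $d_b=\psi(b)-\psi(b')$.

Suppose $b \in E$. Then $\psi(b)=0$. Some member of $m(b')$ contains the twins $b$ and $b'$, so $m(b')$ has no shape, and $\psi(b')=0$ too.

Suppose $b \notin E$. The blow-up $\rho \colon B \cup \{b'\} \to B$ sending $b'$ to $b$ maps $m(b')$ onto $m(b)$. The blow-ups from $B \cup \{b'\}$ to a twin-free structure are exactly the compositions of $\rho$ with the blow-ups from $B$ to that structure. Thus $m(b)$ and $m(b')$ have the same shape, or both have none, and so $\psi(b)=\psi(b')$.
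\end{proof}

We say that a star is \defn{null} if it has no homomorphism to $n$ for any $(H,n) \in \cH$. A star containing a null star is null, and $f$ vanishes on null stars.

\begin{lemma} \label{lem:null}
If $c_s \ne 0$ then $s$ is null.
\end{lemma}

\begin{proof}
We may assume that $s$ is minimal under inclusion with $c_s \ne 0$. Choose $z \notin B$ with $\st_B(z)=s$. By \eqref{eq:star} and minimality, $f(m(z))=\psi(z)=c_s \ne 0$. There is therefore a blow-up $\pi \colon B \cup \{z\} \to H$ with $(H,n) \in \cH$. A transversal to $\pi$ through $z$ gives a homomorphism $\st_H(\pi(z)) \to s$. Since $\cH$ is admissible, $s$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fubini}]
By the two lemmas,
\[ I_y I_x \phi = I([m_2] \cdot \psi) = \sum_{\text{$s$ null}} c_s f(m_2 \cup s) = 0. \]
The form \eqref{eq:monomial} is symmetric in $x$ and $y$, so $I_x I_y \phi=0$ as well.
\end{proof}

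We now give the values of the measure.

\begin{proposition} \label{prop:formula}
Let $P$ be a finite structure, let $x \in P$, and put $s=\st_P(x)$. Then
\[ \nu_t(P,x) = -\tau(P,x) + \sum_{m \supset s} (-1)^{|m \setminus s|} f(m), \]
where the sum is over stars $m$ on $P^x$.
\end{proposition}

\begin{proof}
Embed $P$ in $\Omega$ and put $A=P^x$. By \eqref{eq:star} and inclusion--exclusion, $\sum_{m \supset s} (-1)^{|m \setminus s|} [m]$ is the indicator function of $\{z \in \Omega \mid \st_A(z)=s\}$. This set consists of the $G(A)$-orbit of $x$ and the twins of $x$ lying in $A$. Now apply $I$.
\end{proof}

\subsection{Admissible sets} \label{ss:admissible}

A structure is \defn{irreducible} if any two of its vertices lie in one of its edges. For a pattern $(H,n)$, write $H \cup n$ for the structure on $H \sqcup \{\ast\}$ obtained by adding the edges in $n$.

\begin{example} \label{ex:oriented}
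For $H \in \cH_0$, let $n_H$ be the star with an arc from $\ast$ to each vertex of $H$, so that $H \cup n_H=H^+$. These patterns form an admissible set: each star $\st_H(y)$ contains an arc into $\ast$, while no $n_{H'}$ does. The directed cycle $C_i$ belongs to $\cH_0$. For $i \ge 4$, the irreducible substructures of $C_i^+$ embed in the transitive triangle.
\end{example}

\begin{lemma} \label{lem:hyper}
For $r \ge 3$, there is an infinite admissible set of patterns $(H,n)$ in $\fH_r$ such that every irreducible substructure of $H \cup n$ has at most $r$ vertices.
\end{lemma}

\begin{proof}
Choose $\ell>3r$ coprime to $r-1$. Let $W$ be the hypergraph on $\{w\} \sqcup \bZ/\ell$ with edges $\{w,i+1,\ldots,i+r-1\}$. In an irreducible substructure of $W$, the vertices other than $w$ are pairwise at distance at most $r-2$, and so there are at most $r-1$ of them. The star $\st_W(w)$ has no homomorphism to a star with one member. Indeed, such a map would be bijective on each set of $r-1$ consecutive vertices. It would thus have period $r-1$, and so be constant, which is impossible.

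Take a finite bipartite graph that is regular of degree $|W|$ and has no cycle of length less than eight. Arbitrarily large ones exist, by taking bipartite double covers of the regular graphs of large girth in \cite{Sac}. Call the vertices on one side \defn{points}, and regard those on the other side as sets of points, called \defn{blocks}. By K\"onig's theorem, the edges of the graph can be properly colored by the vertices of $W$. This identifies each block with $W$, in such a way that each point plays the role of $w$ in some block. Let $H_0$ be the union of these copies of $W$.

Two blocks share at most one point, and a set of points that pairwise share a block lies in one block. Hence the irreducible substructures of $H_0$ embed in $W$. Let $H=H_0 \times \{1,\ldots,r-1\}$ be a disjoint union of $r-1$ copies of $H_0$. Then $H$ is twin-free. Indeed, any vertex $p$ lies in edges from two different blocks. Replacing $p$ by a twin in such an edge gives an edge in the same block, since $r-1 \ge 2$. The twin thus lies in both blocks, and equals $p$.

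Let $n$ consist of the edges $\{\ast\} \cup (\{p\} \times \{1,\ldots,r-1\})$ for $p \in H_0$. An irreducible substructure of $H \cup n$ properly containing $\{\ast\}$ is a union of such edges. It contains only one, since $(p,1)$ and $(q,2)$ share no edge for $p \ne q$. Finally, $n$ has a homomorphism to a star with one member, while no $\st_H(y)$ does. The patterns obtained in this way therefore form an admissible set.
\end{proof}

\subsection{Proof of Theorem~\ref*{thmA}}

For $(H,n) \in \cH$, the star $n$ has shape $(H,n)$, and so $I([n])=t(H,n)$ for any embedding of $H$ in $\Omega$. In Example~\ref{ex:oriented}, $[n_H]$ is the indicator function of the orbit corresponding to $H \to H^+$. This proves (a).

For (b), let $\cH$ consist of the patterns $(C_i,n_{C_i})$ with $i \ge 4$, or of those from Lemma~\ref{lem:hyper}. A structure belongs to the free amalgamation class $\fF$ if all of its irreducible substructures do. (If $u$ and $v$ share no edge of $P$ then $P$ is the free amalgam of $P^u$ and $P^v$.)

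We claim that $\nu_t$ restricts to $\fF$. Suppose $P^x \in \fF$ and $\nu_t(P,x) \ne 0$, and let $S \subset P$ be an irreducible substructure containing $x$. By Proposition~\ref{prop:formula}, there are two cases. If $x$ has a twin in $P^x$ then $S$ does not contain that twin, and so $S$ embeds in $P^x$. Otherwise, $\st_P(x)$ is contained in a star $m$ of shape $(H,n) \in \cH$. Then $S \subset B(m) \cup \{x\}$, and the blow-up gives a map $S \to H \cup n$ taking edges to edges. Since $S$ is irreducible, this map is injective and has irreducible image. Thus $S$ embeds in a transitive triangle or a single hyperedge. In either case $S \in \fF$. Hence $P \in \fF$, and the claim follows from Lemma~\ref{lem:restrict}.

Now take $k$ to be the polynomial ring over $\bZ$ on variables $t(H,n)$. The measure $\nu_t$ gives a homomorphism $\Theta(\fF) \to k$. It has a section, which sends $t(H,n)$ to the integral of $[n]$ under the universal measure for $\fF$. This completes the proof. \qed

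\section{Binary classes} \label{s:binary}

In \S \ref{s:binary}, we prove Theorem~\ref{thmC}. Until \S \ref{ss:ternary}, $\fF$ is a strong amalgamation class in a finite signature of arity at most two. The \defn{type} of a tuple is its $G$-orbit. By homogeneity, the type of a tuple is determined by the types of its pairs.

\subsection{Clones}

Let $A \subset \Omega$ be finite, let $a \in A$, and let $\sigma$ be the type of a pair of distinct points of the orbit $Ga$. A \defn{$\sigma$-clone} of $a$ over $A$ is a point $a' \notin A$ such that $(a,a')$ has type $\sigma$, and $(a',b)$ has the type of $(a,b)$ for all $b \in A \setminus \{a\}$.

\begin{lemma} \label{lem:clone}
For each $G$-orbit $O$ on $\Omega$, there is a type $\sigma$ such that every $a \in O$ has a $\sigma$-clone over every finite set containing it.
\end{lemma}

\begin{proof}
By transitivity, we may fix $a$. Let $\Sigma(A)$ be the set of $\sigma$ such that $a$ has a $\sigma$-clone over $A$. This set is finite, and shrinks as $A$ grows. It is non-empty, since we can strongly amalgamate two copies of $A$ over $A \setminus \{a\}$. The sets $\Sigma(A)$ thus have a common element.
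\end{proof}

Fix such a type for each orbit. We write $\sigma_a$ for the one attached to the orbit of $a$, and ``clone of $a$'' now means $\sigma_a$-clone. Any two clones of $a$ over $A$ are conjugate under $G(A)$.

If $\phi$ is an $A$-definable function on $\Omega$, let $\phi(a^+)$ be its value at a clone of $a$ over $A \cup \{a\}$. This does not depend on the clone or on $A$. If $a \notin A$ then the clone is $G(A)$-conjugate to $a$, and so $\phi(a^+)=\phi(a)$. We can therefore define
\[ I(\phi) = \sum_{a \in \Omega} \big( \phi(a) - \phi(a^+) \big). \]
This functional is $G$-invariant. Since $\delta_b(a^+)=0$ for all $a$ and $b$, it is an integral.

\begin{proposition} \label{prop:binary}
The integral $I$ is Fubini.
\end{proposition}

\begin{proof}
Let $\phi(x,y)$ be $A$-definable. For each $a \in A$ in turn, put $a_0=a$, let $a_1$ be a clone of $a_0$, and let $a_2$ be a clone of $a_1$. Each clone is taken over $A$ and all previously chosen points. Then $(a_i,b_j)$ has the type of $(a,b)$ for $a \ne b$, and $(a_i,a_j)$ has type $\sigma_a$ for $i<j$.

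Put $\psi(x)=I_y \phi(x,y)$. Since $\phi(a_0,-)$ is $A$-definable,
\[ \psi(a_0) = \sum_{b \in A} \big( \phi(a_0,b_0)-\phi(a_0,b_1) \big). \]
The function $\phi(a_1,-)$ is definable over $A \cup \{a_1\}$. Over this set, $b_1$ is a clone of $b$ for $b \ne a$, and $a_2$ is a clone of $a_1$. If $y$ is a clone of $a_0$ over this set then $(a_0,y)$ and $(y,a_1)$ have type $\sigma_a$, and so $(a_1,y)$ is $G(A)$-conjugate to $(a_2,a_1)$. Hence
\begin{align*}
\psi(a_1) = {}& \sum_{b \ne a} \big( \phi(a_1,b_0)-\phi(a_1,b_1) \big) \\
&+ \big( \phi(a_1,a_0)-\phi(a_2,a_1) \big) + \big( \phi(a_1,a_1)-\phi(a_1,a_2) \big).
\end{align*}
Summing $\psi(a_0)-\psi(a_1)$ over $a \in A$, we find
\begin{align*}
I_x I_y \phi = {}& \sum_{a \ne b} \big( \phi(a_0,b_0)-\phi(a_0,b_1)-\phi(a_1,b_0)+\phi(a_1,b_1) \big) \\
&+ \sum_a \big( \phi(a_0,a_0)-\phi(a_0,a_1)-\phi(a_1,a_0) \big) \\
&- \sum_a \big( \phi(a_1,a_1)-\phi(a_1,a_2)-\phi(a_2,a_1) \big).
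\end{align*}
Each of the three sums is unchanged when the arguments of $\phi$ are exchanged.
\end{proof}

This proves the first statement of Theorem~\ref{thmC}.

\begin{example}
For posets, all three types of pairs satisfy Lemma~\ref{lem:clone}. They give the measures denoted $\mathbb{A}(0,0)$, $\mathbb{C}_1$, and $\mathbb{C}_1^{\top}$ in \cite{Sno1}.
\end{example}

\subsection{A ternary class} \label{ss:ternary}

For distinct leaves $x,y,z$ of a rooted binary tree, write $xy|z$ if $x$ and $y$ have a common ancestor that is not an ancestor of $z$. Exactly one of $xy|z$, $xz|y$, and $yz|x$ holds. These structures form a strong amalgamation class, as do total orders. So does the class $\fT$ of finite sets carrying both structures, with no compatibility condition. The next result completes the proof of Theorem~\ref{thmC}.

\begin{proposition}
We have $\Theta(\fT)=0$.
\end{proposition}

\begin{proof}
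Let $I$ be a Fubini integral. For distinct $u,v \in \Omega$, put
\[ K(u,v) = \Omega \setminus \{z : uv|z\}, \qquad L(u,v) = \{u\} \cup \{z : uz|v\}. \]
Thus $K(u,v)$ is the set of leaves descending from the node at which $u$ and $v$ separate, and $L(u,v)$ is the branch at that node containing $u$. Choose distinct $u_0,v_0,a,b$ with $a<b$, $u_0v_0|a$, and $ab|u_0$. Put $K_0=K(u_0,v_0)$, and let $J$ be the open interval $(a,b)$.

Let $u,v \in K_0$ be distinct, and let $S$ be $K(u,v)$ or $L(u,v)$. We claim that $I(S \cap J)=0$. Moving $u$ and $v$ within their branches does not change $S$, so we may assume $u<v<a$. Choose $c>b$ with $bc|a$. The tuples $(u,v,a,b)$, $(u,v,b,c)$, and $(u,v,a,c)$ have the same type. The intersections of $S$ with the intervals $(a,b)$, $(b,c)$, and $(a,c)$ thus have the same integral $w$. Since $b \notin S$, we have $w+w=w$, which proves the claim.

Put $D=K_0 \cap J$, so that $I(D)=0$, and fix $x \in D$. The set of pairs $(y,z)$ of distinct points of $D \setminus \{x\}$ has double integral $(-1)(-2)=2$. We compute this in a second way. For fixed $y$, the set of $z \in D$ with $xy|z$ is $D \setminus K(x,y)$, which has integral 0. Thus the pairs with $xy|z$ contribute 0. By the Fubini property, so do those with $xz|y$. For fixed $y$, the set of $z \in D$ with $yz|x$ is $(L(y,x) \cap J) \setminus \{y\}$, which has integral $-1$. These pairs thus contribute $(-1)(-1)=1$. Hence $2=1$ in the coefficient ring.
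\end{proof}

\section{Upper bounds on measures} \label{s:upper}

In \S \ref{s:upper}, we give two conditions that exclude the behavior in Theorem~\ref{thmA}. We use the second to construct a group with no measure on any oligomorphic subgroup.

\subsection{NIP classes}

Suppose $\fF$ has finite signature. An \defn{atomic function} is the indicator function of a subset of $\Omega$ defined by an atomic formula with parameters. The class $\fF$ is \defn{NIP} if there is a $d$ such that no $d+1$ atomic functions jointly take all values in $\{0,1\}^{d+1}$. By quantifier elimination, this agrees with the usual notion. The following extends an observation of Nekrasov \cite{Nek} on distal classes. The argument is the polynomial proof of the Sauer--Shelah lemma \cite{Smo}.

\begin{proposition}
If $\fF$ is NIP then $\Theta(\fF)$ is finitely generated.
\end{proposition}

\begin{proof}
Let $u_0,\ldots,u_d$ be atomic functions. Some product $\prod v_i$, with $v_i \in \{u_i,1-u_i\}$, vanishes. Expanding it expresses $u_0 \cdots u_d$ as an integral combination of shorter products. Thus every definable function is a linear combination of products of at most $d$ atomic functions. These products fall into finitely many $G$-orbits, and their integrals generate $\Theta(\fF)$.
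\end{proof}

\subsection{Ordered classes}

We now allow any signature. The next computation is the one that determines the measures on total orders in \cite{HS}.

\begin{proposition} \label{prop:ordered}
Suppose $G$ preserves a total order on $\Omega$. Then $\Theta(\fF)$ is generated by idempotents.
\end{proposition}

\begin{proof}
Let $I$ be the universal Fubini integral and let $O$ be a $G(A)$-orbit on $\Omega$. Put $v=I(O)$ and $u=I(O_{<x})$, where $O_{<x}$ is the set of points of $O$ below $x \in O$. By transitivity, $u$ is independent of $x$. Split the pairs $(y,z)$ in $O^2$, and in $(O_{<x})^2$, according to whether $y=z$, $y<z$, or $y>z$. Integrating over the smaller point first gives
\[ v^2=v+2uv, \qquad u^2=u+2u^2. \]
Thus $-u$ is idempotent, the element $\epsilon=1+2u$ satisfies $\epsilon^2=1$, and $\epsilon v$ is idempotent. So $v=\epsilon \cdot \epsilon v$ lies in the subring generated by idempotents. The elements $v$ generate $\Theta(\fF)$.
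\end{proof}

\subsection{Subgroups}

Order a finite dimensional $\bF_2$-vector space by choosing an ordered basis and comparing vectors at the highest coordinate where they differ. These ordered vector spaces have a Fra\"iss\'e limit $V$, and its automorphism group is oligomorphic; see \cite{Tho} or \cite[\S 6]{KPT}.

\begin{theorem} \label{thm:nosub}
No subgroup of $\mathrm{Aut}(V)$ that is oligomorphic on $V$ has a measure, in the sense of \cite{HS}, valued in a non-zero ring.
\end{theorem}

\begin{proof}
Two non-zero vectors $x$ and $y$ have the same highest non-zero coordinate exactly when $x+y<\min(x,y)$. This defines an equivalence relation on $V \setminus \{0\}$ with convex classes. Let $\Gamma$ be the quotient, which is totally ordered. It has no least element, since one can always adjoin a new lowest basis vector.

Suppose an oligomorphic subgroup $G$ has a measure. Give $\Omega=V \sqcup \Gamma$ one relation for each $G$-orbit on tuples, and let $\fF$ be its age. The measure restricts to $\fF$ \cite[Theorem~6.9]{HS}, so $\Theta(\fF) \ne 0$. Since $G$ preserves a total order on $\Omega$, the setwise and pointwise stabilizers of any finite set agree. Under this hypothesis $\Theta(\fF)$ is a binomial ring, and in particular torsion-free \cite[\S 2]{NS}. It therefore maps to a field of characteristic 0, and the image is $\bZ$ by Proposition~\ref{prop:ordered}. We thus have a $\bZ$-valued Fubini integral $I$.

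A definable bijection preserves $I$, as one sees by integrating over its graph. If a definable set $S \subset V$ is stable under translation by some $w \ne 0$, then it is the disjoint union of $\{x \in S \mid x<x+w\}$ and a translate of this set, and so $I(S)$ is even. This applies to $V$. It also applies to each fiber of $V \setminus \{0\} \to \Gamma$, by taking $w$ in a lower class. Integrating over $\Gamma$, we find that $I(V)-1$ is even too, a contradiction.
\end{proof}

\section{Tensor categories} \label{s:tensor}

In \S \ref{s:tensor}, we examine the categories attached to some of the measures from \S \ref{s:free}. We take $k$ to be a field of characteristic 0.

\subsection{Statement of results}

The category $\uPerm(\fF,\nu)$ has an object $[X]$ for each finite disjoint union $X$ of $G$-orbits on powers of $\Omega$. A morphism $[X] \to [Y]$ is a $G$-invariant function on $Y \times X$. Composition is matrix multiplication, with sums replaced by integrals; see \cite{HS} and \cite[\S 4]{HNS}. We say that $\nu$ satisfies the \defn{trace condition} if all nilpotent endomorphisms in this category have trace zero.

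Let $\Omega$ be the limit of $\fO$. For a finite set $A \subset \Omega$, let $\fO_A$ be the age of $\Omega \setminus A$, with each vertex $z$ colored by $\st_A(z)$. This is the Fra\"iss\'e class corresponding to the group $G(A)$, and a measure on $\fO$ induces one on $\fO_A$.

\begin{theorem} \label{thm:tensor}
Let $t \colon \cH_0 \to k$ be supported on the directed cycles.
\begin{enumerate}[(a)]
\item For every finite $A \subset \Omega$, the measure induced by $\nu_t$ on $\fO_A$ satisfies the trace condition.
\item If $t$ has infinite support then every faithful additive functor from $\uPerm(\fO,\nu_t)$ to an abelian category sends $[\Omega]$ to an object of infinite length. In particular, $\uPerm(\fO,\nu_t)$ does not embed in a pre-Tannakian category.
\end{enumerate}
\end{theorem}

\subsection{The trace condition}

The structures $Q$ with $\nu(\emptyset \to Q) \ne 0$ form a Fra\"iss\'e class, the \defn{support} of $\nu$. It carries an induced nowhere vanishing measure, and there is a tensor functor from $\uPerm(\fF,\nu)$ to the corresponding category for the support \cite[Proposition~2.18, \S 4.6]{HNS}. As in \cite[\S 8.2]{Sno1}, it is therefore enough to verify the trace condition on the support.

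\begin{lemma} \label{lem:step}
Suppose $\nu_t(P,x) \ne 0$. Then $x$ is a source or has a twin in $P^x$. Moreover, sources of $P^x$ are sources of $P$, and twins in $P^x$ are twins in $P$.
\end{lemma}

\begin{proof}
This is clear if $x$ has a twin in $P^x$. Otherwise the sum in Proposition~\ref{prop:formula} is non-zero. Thus $s=\st_P(x)$ lies in a star of outgoing arcs whose base has no source. Hence $x$ is a source, and no source of $P^x$ receives an arc from it. Suppose $b$ and $b'$ are twins in $P^x$, and $s$ contains $\ast \to b$ but not $\ast \to b'$. For $m \supset s$, adding or removing the arc $\ast \to b'$ does not change $f(m)$. The sum then vanishes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}(a)]
Let $Q \supset A$ satisfy $\nu_t(A \to Q) \ne 0$. Apply Lemma~\ref{lem:step} one vertex at a time. We find that the sources and twins of $A$ remain so in $Q$, and that each vertex of $Q$ is a source or a twin of a vertex of $A$.

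Let $z,z' \in Q \setminus A$. We claim that $z \to z'$ if and only if $z \to a$ for some $a \in A$ with $\st_A(a)=\st_A(z')$. If $z \to z'$ then $z'$ is not a source, and we take $a$ to be a twin of $z'$. Conversely, suppose $a$ is given. It is not a source of $Q$, and so not one of $A$. Thus $z'$ is not a source, and is a twin of some $a' \in A$. Then $\st_A(a')=\st_A(a)$, so $a$ and $a'$ are twins in $A$, and hence in $Q$. Therefore $z \to z'$.

The claim shows that a structure in the support is determined by its coloring. The support is thus a class of finite colored sets, in which some colors $c$ may be used at most $n_c$ times and the rest are unrestricted. A measure on such a class is determined by the measures $u_c$ of the unrestricted color classes, and since ours is nowhere zero, $u_c \notin \bN$. The associated category is a full subcategory of the external product of the categories $\Rep(\fS_{n_c})$ and Deligne's categories $\uRep(\fS_{u_c})$. This product is semi-simple \cite{Del}, so the trace condition holds.
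\end{proof}

\subsection{Infinite length}

We now show that the directed cycles give independent subobjects of $[\Omega]$.

\begin{proof}[Proof of Theorem~\ref{thm:tensor}(b)]
Let $X_i \subset \Omega^i$ be the set of embeddings of $C_i$. For $c \in X_i$, let $m_c$ be the star with an arc from $\ast$ to each vertex of $c$. The function $[m_c](z)$ of $c$ and $z$ defines morphisms
\[ \alpha_i \colon [X_i] \to [\Omega], \qquad \beta_i \colon [\Omega] \to [X_i]. \]
The $(c',c)$ entry of $\beta_j \alpha_i$ is $f(m_{c'} \cup m_c)$. If this is non-zero then $c' \cup c$ is a blow-up of a cycle $C_{\ell}$. Since $c$ and $c'$ are twin-free, they embed in $C_{\ell}$, and so $i=\ell=j$. Thus $\beta_j \alpha_i=0$ for $i \ne j$. The diagonal entries of $\beta_j \alpha_j$ equal $t(C_j)$.

Let $\Phi$ be a faithful additive functor to an abelian category, and let $M_j \subset \Phi([\Omega])$ be the sum of the images of $\Phi(\alpha_i)$ for $i \le j$. Then $\Phi(\beta_j)$ vanishes on $M_{j-1}$. If $t(C_j) \ne 0$, it does not vanish on $M_j$. The chain $M_3 \subset M_4 \subset \cdots$ therefore has infinitely many strict steps.
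\end{proof}

\end{document}
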